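# Self-similar solutions to super-critical gKdV by gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Koch's theorem that self-similar solutions of finite energy to the slightly super-critical generalized KdV equation bifurcate from the soliton at $p=4$. We also determine the regularity of the branch at the bifurcation point: it is $C^5$, and not $C^\infty$ as originally stated.

## 1. Introduction

The focusing generalized KdV equation
$$\partial_t\psi+\partial_x^3\psi+\partial_x(|\psi|^p\psi)=0\tag{1}$$
has the soliton $Q_p(x-t)$, where
$$Q_p(x)=\Big(\frac{p+2}2\Big)^{1/p}\operatorname{sech}^{2/p}\Big(\frac{px}2\Big),\qquad Q_p''=Q_p-Q_p^{p+1}.$$
The flow conserves the $L^2$ norm and the energy
$$E(\psi)=\int\frac12\psi_x^2-\frac{|\psi|^{p+2}}{p+2}\,dx .$$
The equation is $L^2$ critical for $p=4$ and super-critical for $p>4$.

For blow-up at $p=4$ we refer to Martel, Merle and Raphaël [10]. For $p>4$ the computations of Dix and McKinney [5] point to self-similar blow-up. Bona and Weissler [3] found self-similar solutions of infinite energy. Solutions of finite energy were constructed by Koch [6, Theorem 2] for $p$ slightly above $4$, and Lan [8] used them to prove stable blow-up in $H^1$. The branch has since been studied numerically and by formal asymptotics [1, 4]. We know of no other proof of its existence.

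Koch inverts the linear part of the profile equation on the whole line. This takes three families of special functions, identities for their Wronskians, weighted estimates for a Green's function, and Fredholm theory. We work on two half lines instead. On the left we integrate forward from $-\infty$, starting from one positive special function. On the right the equation reduces to a second order problem with a maximum principle. The two pieces fit together when a Hamiltonian has no jump, and one identity computes this jump.

The formulation of the bifurcation problem, the special function and the shape of the weight are taken from [6], but no result of that paper is used in the proofs. Profiles for the nonlinear Schrödinger equation were obtained by ODE methods by Kopell and Landman [7], and by gluing by Bahri, Martel and Raphaël [2]. Allowing one jump and then solving for its vanishing is the idea of the methods of Melnikov and Lin [9].

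One assertion of [6] cannot be kept. The branch is smooth away from the bifurcation point, but its expansion at that point contains a logarithm. We prove this, and so obtain the theorem with the optimal regularity.

Section 2 states the gluing result, Theorem 1, and the main results. Section 3 derives the existence theorems from Theorem 1. Sections 4 and 5 treat the two half lines, and Section 6 joins them. Section 7, which is not needed for existence, computes the logarithmic term.

## 2. The bifurcation problem

The function $\psi=(3t)^{-2/(3p)}v\big(x/(3t)^{1/3}\big)$ solves (1) if
$$\tfrac2pv+yv_y-v_{yyy}-(|v|^pv)_y=0.\tag{2}$$
For $a>0$ put
$$s=1+ax,\qquad y=a^{-2/3}s,\qquad u(x)=a^{2/(3p)}v(y).$$
Then (2) is the case $\beta=2/p$ of
$$a(\beta u+xu')-u'''+u'-(|u|^pu)'=0.\tag{3}$$
The parameter $\beta$ is $1+\gamma$ in the notation of [6]. Equation (3) is equivalent to the system
$$u''=su-w-|u|^pu,\qquad w'=a(1-\beta)u,\tag{4}$$
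whose first equation defines $w$. We fix translations by
$$\int uQ_p'\,dx=0.\tag{5}$$

Throughout, $q\ge5$ is fixed, $\frac25\le\beta\le\frac35$, $3\le p\le q$, and $a$ is small. We write $\langle x\rangle=1+|x|$. Implied constants, and the exponent $N$ in bounds such as $\langle x\rangle^N$, may depend on the number of derivatives taken, but not on $a,\beta,p,x$.

Given $\delta>0$, we call $u$ *close to the soliton* if $u'\in L^2$ and $|u-Q_p|\le\delta m_a$, where
$$m_a(x)=\begin{cases}1,&x\ge0,\\ e^{x/3},&-1/a\le x\le0,\\ e^{-1/(3a)}|ax|^{-3/8},&x\le-1/a.\end{cases}$$

**Theorem 1.** *There are $R,\delta,\varepsilon>0$ and, for $0\le a<\varepsilon$, continuous functions $u,w$ on $\mathbb R$ which solve (4) on $x\le R$ and on $x\ge R$, satisfy (5), and have the following properties.*

*(i) If $a=0$, then $u=Q_p$ and $w=0$. If $a>0$, then $u''\to0$ at $\pm\infty$ and*
$$0<u\lesssim(1+a|x|)^{-\beta},\qquad|u'|\lesssim(1+a|x|)^{-1},\qquad|u-Q_p|\lesssim a\,m_a.$$

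*(ii) If $a>0$, every solution of (3) and (5) on $\mathbb R$ that is close to the soliton equals $u$.*

*(iii) The functions $u,u',w$ are smooth in $(a,\beta,p)$ for $a>0$. Let $n\ge4$. On the set $p\ge n-1$ they are $C^n$ up to $a=0$. There their parameter derivatives of order at most $n$ are $O(\langle x\rangle^Nu)$ for $x\le R$, and $O_\theta(e^{\theta x})$ for $x\ge R$ and every $\theta>0$.*

The next two statements are Koch's Theorems 2 and 3, with the corrections explained below.

**Theorem 2.** *For each small $a>0$ there is exactly one $p=p(a)\in[\frac{10}3,5]$ for which (3) and (5) with $\beta=2/p$ have a solution close to the soliton. This solution is unique and positive, and*
$$u'\in L^2,\qquad\sup_{a,x}\,(1+a|x|)^{2/p}u<\infty,\qquad E(u)=0.$$
*The function $p$ belongs to $C^\infty((0,\varepsilon))\cap C^3([0,\varepsilon))$, and*
$$p(0)=4,\qquad \frac{dp}{da}(0)=\frac{\|Q_4\|_{L^1}^2}{\|Q_4\|_{L^2}^2}=\frac{\Gamma(1/4)^4}{4\pi^2}=4.3768\ldots$$

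**Theorem 3.** *For each small $a>0$ and each $p\in[3,q]$ there is exactly one $\beta=\beta(a,p)\in[\frac25,\frac35]$ for which (3) and (5) have a solution close to the soliton. This solution is unique and satisfies the bounds of Theorem 1(i). The function $\beta$ is smooth for $a>0$, and for each $k\ge3$ it is $C^k$ up to $a=0$ on the set $p\ge k$. Moreover $\beta(a,p(a))=2/p(a)$ and*
$$\beta(0,p)=\frac12,\qquad\partial_a\beta(0,p)=-\frac{\|Q_p\|_{L^1}^2}{8\|Q_p\|_{L^2}^2}.$$

**Theorem 4.** *The function $p(a)$ belongs to $C^5([0,\varepsilon))$ but not to $C^6([0,\varepsilon))$. There is a polynomial $P$ of degree at most five such that*
$$p(a)=P(a)+\frac{\|Q_4\|_{L^1}^8}{48\|Q_4\|_{L^2}^4}\,a^6\log a+O(a^6).$$

The weight $m_a$ dominates the weight $w^a$ (with $k=0$) of [6, Section 6]. Hence the profiles of [6] are close to the soliton in our sense, and $p(a)$ is the same function as there. Theorem 4 therefore shows that the claim $p\in C^\infty([0,\varepsilon))$ in [6, Theorem 2] is false. The claims of smoothness at $a=0$ in [6, Theorems 1 and 3] fail too, since each implies it. The cause is that $u$ has a plateau of height comparable to $a$ to the right of the soliton, and $u^{p+1}$ is not smooth at $u=0$.

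The sign of $\partial_a\beta$ is misprinted in the arXiv version of [6]; ours agrees with [8]. Our Theorem 1 takes the place of the auxiliary family in [6, Theorem 1], which we neither need nor reconstruct.

## 3. Theorem 1 implies Theorem 2 and Theorem 3

### 3.1. The Hamiltonian

Write $Q=Q_p$. By (4),
$$W=\frac12u'^2-\frac12su^2+wu+\frac{u^{p+2}}{p+2}\qquad\text{satisfies}\qquad W'=a\big(\tfrac12-\beta\big)u^2\quad(x\ne R).$$
Only $u'$ can jump at $R$, and $u'(R\pm)=Q'(R)+O(a)<0$. So $u$ solves (3) on $\mathbb R$ exactly when
$$J(a,\beta,p):=W(R+)-W(R-)=\tfrac12\big(u'(R+)^2-u'(R-)^2\big)$$
vanishes. For every $X>R$ we have
$$J=W(X)-W(-X)+a\big(\beta-\tfrac12\big)\int_{-X}^Xu^2\,dx.\tag{6}$$

### 3.2. The derivatives with respect to $a$

Let $u_1$ and $w_1$ be the derivatives of $u$ and $w$ with respect to $a$ at $a=0$. By (4) and Theorem 1(iii),
$$w_1=(1-\beta)\int_{-\infty}^xQ,\qquad u_1-u_1''=w_1-xQ+(p+1)Q^pu_1\quad(x>R).$$
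Put $\ell=(1-\beta)\|Q\|_{L^1}$. The right side of the last equation is $\ell+O(e^{-3x/4})$, and $u_1$ grows more slowly than $e^x$. Hence
$$|w_1-\ell|+|u_1-\ell|+|u_1'|\lesssim e^{-x/2}\qquad(x\ge R).\tag{7}$$

Expand (6) to second order in $a$, and then let $X\to\infty$. The Taylor coefficients of $W(-X)$ tend to zero. In those of $W(X)$, every term with a factor $Q$ or $Q'$ tends to zero. What remains is $\frac12u_1'^2-\frac12u_1^2+w_1u_1$ in the coefficient of $a^2$, and this tends to $\frac12\ell^2$. Thus
$$J=a\big(\beta-\tfrac12\big)\|Q\|_{L^2}^2+a^2\Big(\tfrac12\ell^2+(2\beta-1)\int Qu_1\,dx\Big)+O(a^3).\tag{8}$$

The function $J/a$ is smooth for $a>0$ and is $C^k$ up to $a=0$ on $p\ge k$. At $a=0$ it equals $(\beta-\frac12)\|Q\|_{L^2}^2$. By the implicit function theorem it has exactly one zero $\beta(a,p)$ for small $a$, with the same regularity, and (8) gives
$$\beta(a,p)=\frac12-\frac{\|Q\|_{L^1}^2}{8\|Q\|_{L^2}^2}\,a+O(a^2).$$
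The corresponding $u$ is close to the soliton by Theorem 1(i), and Theorem 1(ii) excludes any other solution.

Since $\partial_p\beta=O(a)$, the equation $\beta(a,p)=2/p$ has exactly one solution $p(a)\in[\frac{10}3,5]$. It is smooth for $a>0$ and $C^3$ up to $a=0$, with $p(0)=4$ and $-\frac18p'(0)=\partial_a\beta(0,4)$. The value of $p'(0)$ follows from
$$\|Q_4\|_{L^1}=\frac{3^{1/4}\,\Gamma(1/4)^2}{2\sqrt{2\pi}},\qquad\|Q_4\|_{L^2}^2=\frac{\sqrt3\,\pi}2.$$

### 3.3. Vanishing energy

Let $\beta=2/p$. Multiplying (3) by $u''+u^{p+1}$ gives
$$\Big[\frac12(u''+u^{p+1})^2-s\Big(\frac{u'^2}2+\frac{u^{p+2}}{p+2}\Big)-a\beta uu'\Big]'=-a\,\frac{p+4}p\Big(\frac{u'^2}2-\frac{u^{p+2}}{p+2}\Big).$$
The bracket vanishes at $\pm\infty$ by Theorem 1(i), so $E(u)=0$. This proves Theorems 2 and 3.

## 4. The left half line

### 4.1. Scorer's function

The function
$$h(y)=\int_0^\infty\sigma^{\beta-1}e^{\sigma y-\sigma^3/3}\,d\sigma$$
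solves $h'''=yh'+\beta h$, by an integration by parts. It is positive, increasing and log-convex. As $y\to-\infty$ we have $|y|^\beta h\to\Gamma(\beta)$ and $h'=O(|y|^{-1-\beta})$. For $y\ge1$, Laplace's method gives
$$h(y)=y^{\beta/2-3/4}e^{\frac23y^{3/2}}\varphi(y^{-3/2},\beta),\tag{9}$$
where $\varphi(\eta,\beta)$ is positive and smooth up to $\eta=0$. Indeed,
$$\varphi=\eta^{-1/2}\int_0^\infty\tau^{\beta-1}e^{-(\tau-1)^2(\tau+2)/(3\eta)}\,d\tau .$$
The part away from $\tau=1$ is flat at $\eta=0$. After a change of variables the rest is $\int e^{-\zeta^2}\chi(\sqrt\eta\,\zeta,\beta)\,d\zeta$ with $\chi$ smooth and compactly supported. This is a smooth even function of $\sqrt\eta$, and so a smooth function of $\eta$.

Put $H(x)=h(y)/h(a^{-2/3})$. Then $AH=0$ for $A=a\beta+s\partial_x-\partial_x^3$.

**Lemma 5.** *As $a\to0$, $H(x)\to e^x$. On $[-1/a,0]$ we have*
$$e^{9x/8}\le H\le e^{x/2},\qquad0<H'\le2H,$$
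*and every derivative of $H$ in $(x,a,\beta)$ is $O(\langle x\rangle^NH)$.*

*Proof.* For $\frac12\le s\le1$, (9) gives
$$\log H=\frac2{3a}(s^{3/2}-1)+\Big(\frac\beta2-\frac34\Big)\log s+\log\frac{\varphi(as^{-3/2},\beta)}{\varphi(a,\beta)}.$$
The first term is $x$ times a smooth function of $ax$. So $\log H\to x$, and the derivatives of $\log H$ are $O(\langle x\rangle^N)$. For $0\le s\le\frac12$ they are $O(a^{-N})$ by (9), and there $1/a\le2|x|$. The inequalities follow from the convexity of $\log H$, since $H(0)=1$, $H'(0)=1+O(a)$ and $H(-1/a)\le e^{-1/(2a)}$. ∎

### 4.2. The oscillatory region

Consider, for $\mu\ge0$, the equation
$$v_{yyy}=yv_y+\beta v-\mu(|v|^pv)_y.\tag{10}$$
It does not contain $a$. Equation (3), written in the variable $y$, is the case $\mu=a^{-2/3}$.

**Lemma 6.** *(a) For small $\mu$ there is a solution $\Phi(y;\mu)$ of (10) on $y\le1$, smooth in $(y,\mu,\beta,p)$, with $\Phi(\cdot\,;0)=h$. It satisfies $\Phi\approx\langle y\rangle^{-\beta}$, $\Phi_y=O(\langle y\rangle^{-1-\beta})$, and $\Phi_{yy}\to0$ at $-\infty$. All its derivatives grow at most polynomially in $y$.*

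*(b) Let $v$ solve (10) on $y\le0$, with $v_y\in L^2$ and $|v|\le M\langle y\rangle^{-3/8}$. If $\mu M^p$ is sufficiently small, then $v=\kappa\Phi(\cdot\,;\mu|\kappa|^p)$ for some real $\kappa$ with $|\kappa|\lesssim M$.*

*Proof.* Put $t=-y$ and $V=(p+1)\mu|v|^p$, and define $z$ and $k$ by $v=t^{-\beta}z$ and $z_t=t^{3\beta/2}k$. Then (10) becomes $k_{tt}+tk=S$, where
$$S=-\Big(V+\frac{3\beta(\beta+2)}{4t^2}\Big)k+\beta\Big(V+\frac{(\beta+1)(\beta+2)}{t^2}\Big)t^{-1-3\beta/2}z .$$
Let $K(t,\tau)$ solve $K_{tt}+tK=0$ with $K=0$ and $K_t=-1$ at $t=\tau$. Since $K_t^2+tK^2$ increases with $t$, we have $|K|\le t^{-1/2}$ and $|K_t|\le1$ for $0<t\le\tau$. Consider the system
$$z=z_\infty-\int_t^\infty\tau^{3\beta/2}k\,d\tau,\qquad k=\int_t^\infty K(t,\tau)S\,d\tau\tag{11}$$
in the norm $\sup_{t\ge t_0}(|z|+t^2|k|)$.

First regard $V$ as given, with $|V|\le t^{-9/8}$. On the unit ball $|S|\lesssim t^{-27/10}$, so the two integrals are $O(t^{-1/10})$ and $O(t^{-11/5})$. Fix $t_0$ so large that they define an operator of norm at most $\frac14$. Then (11) has a unique solution, and
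$$|z-z_\infty|\le\tfrac13|z_\infty|.\tag{12}$$

Next we show that any $v$ as in (b) solves (11). The hypotheses give $|V|\le t^{-9/8}$ and $k=t^{-\beta/2}(v_t+\beta v/t)\in L^2$, and also
$$|S|\lesssim t^{-9/8}|k|+t^{-27/10}.$$
So $\int_t^\infty KS\,d\tau=O(t^{-9/8})$ lies in $L^2$. Its difference from $k$ is an $L^2$ solution of Airy's equation $k_{tt}+tk=0$. Nonzero solutions of that equation oscillate with amplitude of order $t^{-1/4}$, so the difference vanishes. Inserting the bound for $k$ twice more gives $k=O(t^{-7/4})$ and then $k=O(t^{-11/5})$. Hence $z$ has a limit $z_\infty$, and (11) holds with finite norm. In particular this applies to $v=h$, with $\mu=0$ and $z_\infty=\Gamma(\beta)$.

For (a), take $z_\infty=\Gamma(\beta)$ and $V=(p+1)\mu t^{-\beta p}z^p$, and note that $\beta p\ge\frac65>\frac98$. On the open set $\inf z>0$, the right side of (11) is a smooth map of $(z,k,\mu,\beta,p)$. Indeed, derivatives in $\beta$ and $p$ only produce powers of $\log t$, which the margins in the exponents absorb. The implicit function theorem at $\mu=0$ gives $\Phi$ for $t\ge t_0$. Since $h>0$, it continues smoothly and positively to $y\le1$ for small $\mu$. The bounds up to two derivatives in $y$ follow from (11) and (12), and the higher ones from (10).

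For (b), put $\kappa=z_\infty/\Gamma(\beta)$. By (12), $|\kappa|\lesssim|z(t_0)|\lesssim M$. Both $v$ and $\kappa\Phi(\cdot\,;\mu|\kappa|^p)$ solve the nonlinear system (11) with the same $z_\infty$. On any bounded set this system is a contraction once $t_0$ is large enough. So the two solutions agree. ∎

### 4.3. From the turning point to the soliton

Let $u$ solve (3) on an interval $[-1/a,x_1]$ with $x_1\le0$, and let $r=u-cH$ for some real $c$. Put $[r]=\frac14|r|+|r'|+|r''|$. Since $0\le s\le1$, we have $[r]'\le\frac54[r]+|Ar|$. By Gronwall's inequality, any function $r$ with $|Ar|\lesssim e^x[r]+f$ therefore obeys
$$[r](x)\lesssim e^{5x/4}\Big(e^{5/(4a)}[r](-1/a)+\int_{-1/a}^xe^{-5\tau/4}f(\tau)\,d\tau\Big).\tag{13}$$
In our case $Ar=(p+1)|u|^pu'$, and $|u'|\lesssim|u|+[r]$ by Lemma 5. So
$$\text{(13) holds with }f=u^4\text{ as long as }|u|\lesssim e^{x/3}.\tag{14}$$

As $x\to-\infty$ we have $Q_p=c_pe^x+O(e^{2x})$, with $c_p=(2p+4)^{1/p}$. For $|\xi|\le1$ put $\lambda=(a,\beta,p,\xi)$ and
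$$c=c_pe^\xi,\qquad\kappa=c/h(a^{-2/3}),\qquad u_-(x)=\kappa\,\Phi(y;a^{-2/3}\kappa^p).$$
This solves (3) for $y\le1$, and $\kappa\lesssim a^{-N}e^{-2/(3a)}$ by (9).

**Proposition 7.** *Let $R$ be large, and let $a$ be small depending on $R$. Then $u_-$ continues to a positive solution on $x\le R$, with $u_-\lesssim e^{x/2}$ on $[-1/a,R]$. It is smooth in $\lambda$ up to $a=0$, where it equals $Q_p(x+\xi)$, and*
$$|\partial_\lambda^\alpha\partial_x^ju_-|\lesssim\langle x\rangle^Nu_-\qquad(x\le R,\ j\le2).\tag{15}$$

*Proof.* For $x\le-1/a$, (15) follows from Lemma 6(a), because each derivative of $\kappa$ or $y$ costs only powers of $1/a$ and $|x|$, and $1/a\le|x|$.

Put $r=u_--cH$. Near $x=-1/a$ it equals $\kappa\big(\Phi(y;a^{-2/3}\kappa^p)-\Phi(y;0)\big)$. So at that point $r$ and all its derivatives in $(x,\lambda)$ are $O(a^{-N}\kappa^4)$, and hence $O(e^{-2/a})$.

As long as $|r|\le cH$ we have $|u_-|\lesssim e^{x/2}$, and (14) gives $[r]\lesssim e^{2x}$ with a constant independent of $R$. Since $H\ge e^{9x/8}$, this improves the assumption to $|r|\le\frac12cH$ for $x\le-R$, if $R$ is large. By continuity, $u_-$ exists and is comparable to $H$ on $[-1/a,-R]$.

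On that interval we claim that $r_\alpha=\partial_\lambda^\alpha r$ satisfies $[r_\alpha]\lesssim\langle x\rangle^Ne^{2x}$. By Lemma 5 this implies (15) for the same $\alpha$. Assume the claim for lower orders, and differentiate $Ar=(u_-^{p+1})'$.

- The terms on the right that contain $r_\alpha$ are $O(e^x[r_\alpha])$.
- The other terms on the right are $O(\langle x\rangle^Nu_-^{p+1})$, since $|\log u_-|\lesssim\langle x\rangle$.
- Derivatives falling on $A$ give lower order derivatives of $r$ and $r'$, with coefficients $O(\langle x\rangle)$.

So (13) applies to $r_\alpha$ with $f=\langle x\rangle^Ne^{2x}$, and the claim follows.

All derivatives in $\lambda$ are thus bounded for fixed $x\le-R$, so $u_-$ is smooth up to $a=0$. The limit solves (3) with $a=0$ and equals $ce^x+O(e^{2x})$, together with two derivatives. It therefore has $w=0$ and is $Q_p(x+\xi)$. This function is positive on $[-R,R]$, so smooth dependence on data and parameters continues $u_-$ up to $R$. ∎

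Let $w_-$ be associated with $u_-$ by (4), and put $b=u_-(R)$ and $\omega=w_-(R)$. Both are smooth in $\lambda$ up to $a=0$. There $\omega=0$ and, by (4) and (15), $\partial_a\omega=(1-\beta)\int_{-\infty}^RQ_p(x+\xi)\,dx$. Hence
$$b=Q_p(R+\xi)+O(a),\qquad\omega\approx a.$$

## 5. The right half line

### 5.1. The maximum principle

On $x\ge R$, the system (4) with $u(R)=b$ and $w(R)=\omega$ reads
$$Bu=\omega+|u|^pu,\qquad u(R)=b,\qquad Bu:=-u''+su-a(1-\beta)\int_R^xu.\tag{16}$$
We consider it on $[R,X)$ with $X\le\infty$, adding the condition $u(X)=b$ if $X<\infty$. Let $\|u\|_\theta=\sup e^{-\theta(x-R)}|u|$.

**Lemma 8.** *Let $0\le\theta\le\frac34$ and $\|f\|_\theta<\infty$. The equation $Bu=f$ with boundary value $b$ has a unique solution of finite norm, and*
$$\|u\|_\theta\le6(|b|+\|f\|_\theta).$$
*If $b\ge0$ and $f\ge0$, then $u\ge0$.*

*Proof.* The function $m=e^{\theta(x-R)}$ satisfies $-m''+sm=(s-\theta^2)m\ge\frac7{16}m$. By the maximum principle, the Dirichlet inverse of $-\partial_x^2+s$ preserves positivity. It maps functions bounded by $(s-\theta^2)m$ to functions bounded by $m$. Since $m$ is nondecreasing,
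$$a(1-\beta)\int_R^xm\le\tfrac35\,ax\,m\le\tfrac35(s-\theta^2)m .$$
So the integral term is a positive perturbation of norm at most $\frac35$. Sum the Neumann series. ∎

Fix $\rho\in(0,1)$ with $6(q+1)\rho^3\le\frac12$, and take $R\ge2$ so large that $Q_p(R-1)\le\rho/24$. For small $a$, Lemma 8 turns (16) into a contraction of the ball $\|u\|_0\le\rho$. Its fixed point is nonnegative, as we see by iterating from $0$. Hence $-u''+su\ge\omega$. Both $\omega/s$ and $be^{-x-ax^2/2}$ are subsolutions of this inequality, and so, uniformly in $X$,
$$u\gtrsim\frac as+e^{-x}.\tag{17}$$
Here we used that $ax^2\lesssim1$ wherever $e^{-x}\ge a/s$.

### 5.2. Decay

Let $u_+,w_+$ be the solution for $X=\infty$. Since $BQ_p(\cdot+\xi)=Q_p(\cdot+\xi)^{p+1}+O(a)$, Lemma 8 and the choice of $\rho$ give
$$|u_+-Q_p(\cdot+\xi)|\lesssim a.\tag{18}$$

By (4), $u_+''=O(s)$, and so $u_+'=O(s)$. Equation (3) can be written as
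$$-(u_+')''+\big(s-(p+1)u_+^p\big)u_+'=-a\beta u_+ .$$
Comparison with a multiple of $1/s$ yields $|u_+'|\lesssim1/s$, and then $u_+'''=O(1)$. By interpolation $u_+''$ is bounded, and it tends to zero at infinity if $a>0$. Finally (4) gives
$$(s^{\beta-1}w_+)'=a(1-\beta)s^{\beta-2}(u_+''+u_+^{p+1}),$$
and $\int_0^\infty a(1-\beta)s^{\beta-2}\,dx=1$. Thus $w_+\lesssim s^{1-\beta}$, and
$$u_+=(w_++u_+''+u_+^{p+1})/s\lesssim s^{-\beta}.$$

### 5.3. Differentiability

Put $F(\lambda,u)=u^{p+1}$. We say that *condition $(F_n)$* holds if, whenever $u\le1$ satisfies (17), the derivatives of $F$ in $(\lambda,u)$ are

- $O(\langle x\rangle^N)$ up to order $n$, and
- $O(\langle x\rangle^N/u)$ at order $n+1$.

Since $|\log u|\lesssim\langle x\rangle$, the condition holds on the set $p\ge n-1$.

**Lemma 9.** *The functions $u_+,u_+',w_+$ are smooth in $\lambda$ for $a>0$. Under $(F_n)$, their derivatives of order at most $n$ are $O_\theta(e^{\theta x})$ for every $\theta>0$, and those of order $n+1$ are $O(a^{-1/2}e^{3x/4})$. In particular they are $C^n$ up to $a=0$. The same holds if $(\beta,p)$ are smooth functions of $a$ and of new parameters, with $(F_n)$ understood in the new parameters.*

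*Proof.* For $X<\infty$ the solution of (16) is positive on a compact interval, so it is smooth in $\lambda$ by the implicit function theorem. The derivative $u_\alpha=\partial_\lambda^\alpha u$ has boundary value $\partial_\lambda^\alpha b$ and solves
$$Bu_\alpha=(p+1)u^pu_\alpha+f_\alpha .$$
The first term on the right is absorbed in Lemma 8, so $\|u_\alpha\|_\theta\lesssim1+\|f_\alpha\|_\theta$. The source $f_\alpha$ consists of:

- the term $\partial_\lambda^\alpha\omega$;
- bounded multiples of $xu_{\alpha'}$ and $\int_R^xu_{\alpha'}$ with $|\alpha'|<|\alpha|$;
- derivatives of $F$ of order at most $|\alpha|$, multiplied by products of such $u_{\alpha'}$.

The functions that are $O_\theta(e^{\theta x})$ for every $\theta>0$ form an algebra, which contains the polynomials and is closed under integration. Induction therefore gives the bound for $|\alpha|\le n$. For $|\alpha|=n+1$ we use in addition that $1/u\lesssim(se^x/a)^{1/2}$, by (17). The bounds for $u'$ and $w$ follow from (4) and interpolation.

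If $a$ is bounded below, (17) gives $1/u\lesssim\langle x\rangle$, so $(F_n)$ holds for every $n$. All bounds are uniform in $X$. By the Arzelà–Ascoli theorem and the uniqueness of $u_+$, smoothness and the bounds pass to $X=\infty$. Since $a^{-1/2}$ is integrable, the derivatives of order $n$ extend continuously to $a=0$. ∎

## 6. Proof of Theorem 1

Let $(u,w)$ equal $(u_-,w_-)$ for $x\le R$ and $(u_+,w_+)$ for $x\ge R$. Both functions are continuous by the choice of $b$ and $\omega$.

### 6.1. The normalization

Put $I(\lambda)=\int uQ_p'\,dx$. By (15) and Lemma 9, $I$ is smooth for $a>0$. Under $(F_n)$ its derivatives are $O(1)$ up to order $n$ and $O(a^{-1/2})$ at order $n+1$.

At $a=0$ we have $I=\int Q_p(x+\xi)Q_p'(x)\,dx$. This has the sign of $\xi$, and its derivative at $\xi=0$ is $\|Q_p'\|_{L^2}^2$. So for small $a$ there is exactly one $\xi\in[-1,1]$ with $I=0$, and $\xi=O(a)$. Differentiating $I=0$ shows that the derivatives of $\xi$ obey the same bounds as those of $I$. With this choice of $\xi$ we obtain (5) and (iii).

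For $x\ge R$, (i) was proved in Sections 5.1 and 5.2. On $[-1/a,R]$ it follows from Proposition 7; to bound $u-Q_p$ we integrate $\partial_au=O(\langle x\rangle^Ne^{x/2})$ in $a$. For $x\le-1/a$ it follows from Lemma 6(a), because $\kappa\le e^{-1/(2a)}$ and $\langle y\rangle\ge|ax|$ there.

### 6.2. Uniqueness

Let $\tilde u$ solve (3) and (5) and be close to the soliton, with $\delta\le1$. For $y\le0$ we have $|ax|\ge a^{2/3}\langle y\rangle$. So Lemma 6(b) applies with $\mu=a^{-2/3}$ and $M\approx a^{-1/4}e^{-1/(3a)}$. It gives $\tilde u=\kappa\Phi(y;a^{-2/3}|\kappa|^p)$ with $|\kappa|\lesssim M$.

Put $c=\kappa h(a^{-2/3})$ and $r=\tilde u-cH$. Then $[r](-1/a)\lesssim a^{-N}e^{-4/(3a)}$, and (14) gives $[r]\lesssim e^{5x/4}$ on $[-1/a,0]$. At $x=-R$ we find
$$cH(-R)=c_pe^{-R}+O(e^{-5R/4}+\delta),$$
with a constant independent of $R$. Choose $R$ large, and then $\delta$ and $a$ small. Since $H(-R)\to e^{-R}$, we get $c=c_pe^\xi$ with $|\xi|\le1$. Thus $\tilde u=u_-$ on $x\le R$, for this $\xi$.

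On $x\ge R$ the function $\tilde u$ solves (16) and is bounded by $\rho$, so it equals $u_+$. Finally (5) determines $\xi$. This proves (ii) and completes the proof. ∎

## 7. Asymptotics and differentiability at the bifurcation point

We now prove Theorem 4. In this section $Q=Q_4$, $\ell=\frac12\|Q\|_{L^1}$ and $\nu_0=p'(0)$.

### 7.1. Five derivatives

We use the parameters $(a,\nu)$, with $p=4+a\nu$, $\beta=2/p$ and $4\le\nu\le5$. Any derivative of $F$ involving at most five differentiations in $u$ is $O(\langle x\rangle^N)$. By (17),
$$\partial_u^6F=(p+1)p(p-1)(p-2)(p-3)(p-4)\,u^{p-5}=O(a/u)=O(\langle x\rangle).\tag{19}$$
The first derivatives of (19) are $O(\langle x\rangle/u)$. So $(F_6)$ holds. By Lemma 9 and Section 6.1, $J$ is $C^6$ in $(a,\nu)$ up to $a=0$.

By (8), $J=a^2G$, where $G\in C^4$, $aG\in C^5$, and
$$G(0,\nu)=\tfrac18\|Q\|_{L^2}^2(\nu_0-\nu).$$
The function $\nu(a)=(p(a)-4)/a$ solves $G=0$, so it is $C^4$. Differentiating $aG(a,\nu(a))=0$ five times shows that $a\nu^{(5)}$ extends continuously to $a=0$. Hence so does $p^{(5)}=a\nu^{(5)}+5\nu^{(4)}$, and $p\in C^5$.

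### 7.2. The logarithm

Let $\tilde\nu$ be the Taylor polynomial of $\nu(a)$ of degree four, and let $P=4+a\tilde\nu$. From now on we consider the glued function $u$ along the curve $p=P(a)$, $\beta=2/P(a)$. On this curve $J=a^2G(a,\tilde\nu)=o(a^6)$.

Put $\Delta=Q'(R)\big(u'(R+)-u'(R-)\big)$, so that $J=(1+O(a))\Delta$. The function $\Delta$ is $C^6$, and its derivatives up to order six vanish at $a=0$. Test the first equation of (4) with $Q'$, and use the second equation and $Q'''=Q'-5Q^4Q'$. This gives
$$\Delta=\int Q'\,(F-5Q^4u)\,dx-a\int\big(xQ'+(1-\beta)Q\big)u\,dx .$$

We differentiate seven times in $a$, writing $\dot u=du/da$. Most terms are bounded:

- The seventh derivative of $u$ is $O(a^{-1/2}e^{3|x|/4})$. It appears only with a factor $a$, or with the factor $\partial_uF-5Q^4=O(ae^{|x|/8})$. So it contributes $O(1)$.
- All other terms contribute $O(1)$ on $x\le R$, by (15).
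- On $x\ge R$ they contribute $O(1)$ by Lemma 9, except for $7\,\partial_a\partial_u^6F\,\dot u^6$ and $\partial_u^7F\,\dot u^7$.

By (17), (19) and $u^{p-4}=1+O(a\langle x\rangle)$, we have
$$\partial_a\partial_u^6F=120\nu_0/u+O(\langle x\rangle^2),\qquad\partial_u^7F=O(a/u^2).$$
Therefore
$$\Delta^{(7)}=840\,\nu_0\int_R^\infty\frac{Q'\dot u^6}u\,dx+O\Big(\int_R^\infty\frac{aQ|\dot u|^7}{u^2}\,dx\Big)+O(1).\tag{20}$$

Let $\Lambda=\log(1/a)$. For $x\ge2\Lambda$ both integrands are $O(a^{-1}e^{-x/2})$, so this region contributes $O(1)$.

At $a=0$ we have $\dot u=u_1+\nu_0\,\partial_pQ_p$, and $\ddot u=O(e^{x/4})$ for all small $a$. So on $[R,2\Lambda]$, by (7), (17) and (18),
$$\dot u=\ell+O(e^{-x/2}+a^{1/2}),\qquad u=Q+O(a),\qquad u\gtrsim e^{-x}+a .$$
The second integral in (20) is thus bounded by a constant times $1+\int ae^{-x}(e^{-x}+a)^{-2}dx=O(1)$. In the first integral, $Q'/u$ equals $-1+O(e^{-x}+ae^x)$ on $[R,\Lambda]$ and is $O(e^{-x}/a)$ on $[\Lambda,2\Lambda]$. So that integral equals $-\ell^6\Lambda+O(1)$, and
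$$\Delta^{(7)}=840\,\nu_0\ell^6\log a+O(1).$$

Integrating seven times, we obtain $J=\frac16\nu_0\ell^6a^7\log a+O(a^7)$. On the other hand, since $G(a,\nu(a))=0$,
$$J=a^2\big(G(a,\tilde\nu)-G(a,\nu(a))\big)=a\Big(\tfrac18\|Q\|_{L^2}^2+O(a)\Big)\big(p(a)-P(a)\big).$$
Consequently
$$p(a)-P(a)=\frac{4\nu_0\ell^6}{3\|Q\|_{L^2}^2}\,a^6\log a+O(a^6)=\frac{\|Q\|_{L^1}^8}{48\|Q\|_{L^2}^4}\,a^6\log a+O(a^6).$$
This is the expansion in Theorem 4, and by Taylor's theorem it rules out $p\in C^6([0,\varepsilon))$. ∎
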